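\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}

\title{\bf Tight Regret Bounds for\\ Truthful Multi-Armed Bandit Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pay-per-click auction displays one of $k$ ads in each of $T$ rounds, and has to learn the click probabilities while eliciting the advertisers' values. Babaioff, Sharma and Slivkins proved that allocation rules which separate exploration from exploitation lose $\Omega(k^{1/3}T^{2/3})$ in welfare. For more than two advertisers they left open whether truthfulness alone forces such a loss.

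We show that it does. The optimal regret of mechanisms that are truthful for every realization of the clicks and of their own randomness is $\Theta(k^{1/3}T^{2/3})$, with no further assumptions and no logarithmic factors. Separating exploration from exploitation is strictly suboptimal: its regret is $\Theta(\min\{T,(k\log k)^{1/3}T^{2/3}\})$. We also find, up to absolute constants, the tradeoff between worst-case regret and regret on instances with a given gap, unless the gap is polynomially small. Finally, we show that a deterministic mechanism can have regret $O(\sqrt{kT\log T})$ if truthfulness is required only in expectation over the clicks.
\end{abstract}

\section{Introduction}

An ad platform that charges per click needs two numbers for each advertiser: her value for a click, which only she knows, and her click-through rate (CTR), which must be learned by showing her ad. The two tasks interfere. Bids determine which ads are shown, and hence which data are available when the time comes to compute prices.

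Babaioff, Sharma and Slivkins~\cite{BSS} and Devanur and Kakade~\cite{DK} studied this interference in a strategic version of the multi-armed bandit (MAB) problem. Each of $k$ agents bids once. The mechanism then selects an agent in each of $T$ rounds, sees whether she is clicked, and collects payments at the end. It is \emph{truthful} if bidding one's value is optimal whatever the other bids and the clicks turn out to be. Its regret $R(T)$ is the worst-case expected loss of welfare compared with always selecting the best agent. Without incentives, the optimal regret is $\Theta(\sqrt{kT})$~\cite{AB}.

The main regret bound of~\cite{BSS} is $R(T)=\Omega(k^{1/3}T^{2/3})$ for \emph{exploration-separated} rules, in which a round whose outcome can affect the future is allocated without regard to the bids. To deduce this property from truthfulness, they assume that payments are normalized and that the rule is non-degenerate, scale-free, and independent of irrelevant alternatives (IIA). Scale-freeness can be dropped at the price of the factor $k^{1/3}$. IIA, which forbids one agent's bid from moving an impression between two others, is needed in all their lower bounds for truthful mechanisms with $k\ge3$. Their first open question asks whether it can be removed, and another asks what happens if rounds may be skipped~\cite[Section~8]{BSS}. We answer both.

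\subsection{Our contributions}

Throughout, $2\le k\le T$, values lie in $(0,1]$, and all implied constants are absolute. Our lower bounds allow a mechanism to skip rounds; our mechanisms never do so.

\xhdr{Characterization.}
We begin by describing all deterministic truthful allocation rules. Unlike the characterization in~\cite{BSS}, ours covers degenerate rules and arbitrary payments. A \emph{click realization} $\rho$ records, for each agent and round, whether she would be clicked if selected.

\begin{definition}\label{def:thr}
A deterministic allocation rule has \emph{observable thresholds} if for each agent $i$ and round $t$ there are $\alpha\in[-\infty,\infty)$ and $\beta\in(-\infty,\infty]$ with $\alpha\le\beta$, depending on $(b_{-i},\rho)$ but not on her bid $b_i$, such that:
\begin{itemize}
\item[(i)] she is selected in round $t$ for all $b_i\notin[\alpha,\beta]$, and for only finitely many $b_i\in[\alpha,\beta]$;
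\item[(ii)] the number $u_{i,t}=(b_i-\beta)^+-(\alpha-b_i)^+$ is determined by the bids and the clicks observed before round $t$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:char}
A deterministic allocation rule admits truthful payments if and only if it is monotone and has observable thresholds. It admits normalized truthful payments if and only if, in addition, one can always take $\alpha=-\infty$ and $\beta\ge0$.
\end{theorem}

\xhdr{Worst-case regret.}
A randomized mechanism is \emph{universally truthful} if it is a distribution over deterministic truthful mechanisms. Our main result is the following.

\begin{theorem}\label{thm:main}
Every universally truthful mechanism has $R(T)\ge\frac1{200}\,k^{1/3}T^{2/3}$. Some deterministic, normalized, truthful mechanism has $R(T)\le22\,k^{1/3}T^{2/3}$.
\end{theorem}

The upper bound in~\cite{BSS} is $O(k^{1/3}T^{2/3}\log^{2/3}T)$. Our lower bound does not look for bid-independent rounds. It uses the fact that a run in which one agent bids high nearly reveals how many clicks she would get in a close contest. That run must therefore sample each of her competitors as accurately as the close contest requires, although every such sample now has constant cost.

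\xhdr{Instances with a gap.}
Let $R_\delta(T)$ be the worst regret over instances in which the best agent's expected welfare per round exceeds the second best by exactly $\delta$ times the largest value. For exploration-separated rules with $R(T)=O(T^\gamma)$, $\gamma<1$, it is shown in~\cite{BSS} that $R_\delta(T)=\Omega(\delta T^{\lambda})$ for fixed $k,\delta$ and any $\lambda<2(1-\gamma)$. We find the exact tradeoff for all truthful mechanisms. Put
\[
\phi(k,\delta)=\delta k+\min\bigl\{\delta k\ln k,\ \sqrt{\delta k\ln k}\bigr\}.
\]

\begin{theorem}\label{thm:gap}
Let $0<\delta\le\frac14$ and $0<R\le T/200$.
\begin{itemize}
\item[(a)] Every universally truthful mechanism with $R(T)\le R$ has $R_\delta(T)=\Omega(\phi(k,\delta)\,T^2/R^2)$.
\item[(b)] Suppose $\delta\ge(R/T)^{2/3}\ln T$ and $R\ge c_0(k\ln k)^{1/3}T^{2/3}$, where $c_0$ is an absolute constant. Then some deterministic, normalized, truthful mechanism has $R(T)\le R$ and $R_\delta(T)=O(\phi(k,\delta)\,T^2/R^2)$.
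\end{itemize}
\end{theorem}

Thus there are three regimes, with transitions at $\delta k\approx1/\ln k$ and $\delta k\approx\ln k$. Smaller values of $R$ are treated in Remark~\ref{rem:window}.

\xhdr{The cost of separating exploration.}
For the class of rules considered in~\cite{BSS}, both of their bounds can be raised.

\begin{theorem}\label{thm:sep}
The optimal regret of deterministic exploration-separated allocation rules is
$\Theta(\min\{T,(k\ln k)^{1/3}T^{2/3}\})$.
If $k\ge3$ and such a rule has $R(T)\le R\le T/32$, then $R_\delta(T)=\Omega(k\ln k\cdot T^2/R^2)$ for every $0<\delta\le\frac14$.
\end{theorem}

So Theorem~\ref{thm:main} could not have been proved by reducing truthful mechanisms to exploration-separated ones with a constant loss. The difference can even be polynomial. For $k=3$, $R\asymp T^{2/3}$ and $\delta\asymp T^{-2/9}\ln T$, a truthful mechanism achieves $R_\delta(T)=O(T^{4/9}\ln T)$, while exploration-separated rules need $\Omega(T^{2/3})$.

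\xhdr{Truthfulness in expectation.}
Theorem~\ref{thm:main} requires truthfulness for every random seed and every click realization. Babaioff, Kleinberg and Slivkins~\cite{BKS} showed that averaging over the seed permits regret $\tilde O(\sqrt{kT})$. We show that averaging over the clicks is enough on its own. This settles, up to a logarithmic factor, the regret of deterministic truthful-in-expectation mechanisms, whose power was also left open in~\cite[Section~8]{BSS}.

\begin{theorem}\label{thm:exp}
There is a deterministic mechanism that is truthful and normalized in expectation for every vector of CTRs, and has $R(T)=O(\sqrt{kT\ln T})$.
\end{theorem}

\subsection{Additional related work}

\xhdr{MAB mechanisms.}
Devanur and Kakade~\cite{DK} prove an $\Omega(T^{2/3})$ bound on lost revenue for two agents. The idea that pricing a high bid requires counterfactual information is due to them and to~\cite{BSS}. Our characterization builds on a device from~\cite{BSS}, namely flipping one click and erasing all later ones. Lower bids are also simulated there, in order to compute payments. Subsequent work treats several ad slots~\cite{DGN,GLRT}, the variance of randomized payments~\cite{WS}, and a relaxed notion of regret~\cite{Pad}. Chen, Feng and Zhao~\cite{CFZ} study contextual procurement, with a lower bound for mechanisms that compute prices from bid-independent samples.

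\xhdr{Techniques.}
Elimination with growing sample sizes is the standard way to remove a factor $\log k$ from best-arm selection~\cite{EMM}; for the knockout form, see~\cite{FRPU,FOPS}. The reason that it is truthful here resembles the one for deferred-acceptance auctions~\cite{MS}. Our lower bounds use relative entropy~\cite{LS} and, once, the second-moment method for mixtures~\cite{IS}. Theorem~\ref{thm:exp} combines randomness extraction in the style of von Neumann and Elias~\cite{vN,Elias}, the rare payment-collecting branch of~\cite[Section~7]{BSS}, and the monotonicity of rules based on UCB1~\cite{ACF} observed in~\cite{BKS}.

\subsection{Map of the paper}
After the definitions in Section~\ref{sec:prelim}, we prove the characterization in Section~\ref{sec:char}, the lower bounds in Section~\ref{sec:lb}, and the upper bounds in Section~\ref{sec:ub}. Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}, and Section~\ref{sec:open} lists what remains open.

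\section{Definitions and preliminaries}\label{sec:prelim}

Agent $i\in[k]$ has a value $v_i\in(0,1]$ and bids $b_i\in(0,1]$. (Lower bounds carry over to larger bid spaces by restriction.) A click realization is an array of bits $\rho_i(t)$, for $i\in[k]$ and $t\in[T]$. In round $t$, a deterministic \emph{allocation rule} selects nobody, or selects one agent $i$ and observes $\rho_i(t)$. The choice depends on $b$ and on the \emph{history}, which is the list of earlier selections and observed bits. The payment $P_i(b;\rho)\in\mathbb R$ is any function of $b$ and the final history. We write $N_i(b;\rho)$ and $C_i(b;\rho)$ for the numbers of impressions and clicks of agent $i$.

The rule is \emph{monotone} if $C_i$ is non-decreasing in $b_i$. The mechanism is \emph{truthful} if $b_i=v_i$ maximizes $v_iC_i-P_i$, and \emph{normalized} if $P_i\to0$ as $b_i\to0$. Each of these conditions is required for all $i$, $b_{-i}$ and $\rho$. A universally truthful mechanism draws a seed, independently of bids and clicks, and runs a deterministic truthful mechanism that depends measurably on the seed.

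An \emph{instance} $(b,\mu)$ consists of values $b$, reported truthfully, and CTRs $\mu\in[0,1]^k$. The bits $\rho_i(t)$ are independent with mean $\mu_i$, so $\E C_i=\mu_i\E N_i$. Let $w_i=b_i\mu_i$. The \emph{cost} of a round is $\max_jw_j-w_i$ if $i$ is selected, and $\max_jw_j$ if it is skipped. Regret is the expected total cost, and $R(T)$ is its supremum over instances. The \emph{gap} of an instance is $(w_{(1)}-w_{(2)})/\max_ib_i$, where $w_{(1)}\ge w_{(2)}$ are the two largest $w_i$. The supremum of regret over instances with gap $\delta$ is $R_\delta(T)$.

When only one bid profile is involved, we may instead give each agent an i.i.d.\ \emph{click sequence}, whose $s$-th entry is the outcome of her $s$-th impression. This does not change the law of the history.

\begin{theorem}[Myerson~\cite{Mye}, Archer and Tardos~\cite{AT}]\label{thm:myerson}
Let $C,P:(0,1]\to\mathbb R$ with $C$ bounded, and let $U(x)=xC(x)-P(x)$. Then $U(v)\ge vC(x)-P(x)$ for all $v,x$ if and only if $C$ is non-decreasing and $U(y)-U(x)=\int_x^yC$ for all $x,y$.
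\end{theorem}

We use standard facts about relative entropy~\cite[Chapters 14 and 15]{LS}. For a random variable $F\in[0,1]$ and an event $\mathcal E$,
\begin{equation}\label{eq:pinsker}
\KL(\PP\|\QQ)\ge2(\E_\PP F-\E_\QQ F)^2,\qquad
\KL(\PP\|\QQ)\ge\PP[\mathcal E]\ln\frac1{\QQ[\mathcal E]}-\ln2.
\end{equation}
Given $\eta\in(0,\frac14]$ and $S\subseteq[k]$, let $\mu^S$ be the CTR vector that equals $\frac12+\eta$ on $S$ and $\frac12$ elsewhere. Fix the bids, and let $\PP_S$ be the law of the seed and the history under $\mu^S$. The chain rule gives
\begin{equation}\label{eq:chain}
\KL(\PP_S\|\PP_{S'})\le4\eta^2\sum_{j\in S\triangle S'}\E_S N_j .
\end{equation}
Finally, by Hoeffding's lemma, if each of at most $k$ CTRs is estimated by the mean of $n$ samples, then
\begin{equation}\label{eq:max}
\E[\text{largest absolute error}]\le\sqrt{\ln(2k)/(2n)}.
\end{equation}

\section{Truthfulness characterization}\label{sec:char}

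In this section we fix an agent $i$ and the bids $b_{-i}$, and drop them from the notation. Let $U(x;\rho)=xC(x;\rho)-P(x;\rho)$. Let $a_t(x;\rho)\in\{0,1\}$ indicate that she is selected in round $t$ when she bids $x$.

\subsection{Proof of Theorem~\ref{thm:char}}

\begin{proof}[The ``only if'' direction]
Monotonicity follows from Theorem~\ref{thm:myerson}. Fix $\rho$ and $t$, and write $a(x)=a_t(x;\rho)$. Let $\rho^0$ agree with $\rho$ before round $t$ and vanish from round $t$ on. Let $\rho^1$ be $\rho^0$ with the bit $(i,t)$ set to $1$. Define
\[
u(x)=U(x;\rho^1)-U(x;\rho^0).
\]
For a given bid $x$, the history before round $t$ determines the entire runs on $\rho^0$ and $\rho^1$, so it determines $u(x)$. If $a(x)=0$, these two runs have the same history, and $u(x)=0$. Moreover,
\begin{equation}\label{eq:diff}
a(x)=C(x;\rho^1)-C(x;\rho^0),\qquad\text{and hence}\qquad u(y)-u(x)=\int_x^ya
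\end{equation}
by Theorem~\ref{thm:myerson}.

So $u$ is continuous and non-decreasing. On the intervals $\{u>0\}$ and $\{u<0\}$ we have $a\equiv1$, so $u$ has slope $1$ there. It follows that $u(x)=(x-\beta)^+-(\alpha-x)^+$ for some $\alpha\le\beta$, where we take $\beta=\infty$ if $u$ is never positive and $\alpha=-\infty$ if it is never negative. This gives (ii).

Outside $[\alpha,\beta]$ we have $u\ne0$, so $a=1$. Inside, $u=0$, so $a=0$ almost everywhere. By~\eqref{eq:diff}, $a$ is a difference of two monotone functions with values in $\{0,\dots,T\}$, so it has finitely many discontinuities. This gives (i).

If the mechanism is normalized, then $u(x)\to0$ as $x\to0$. Therefore $\alpha=-\infty$ and $\beta\ge0$.
\end{proof}

\begin{proof}[The ``if'' direction]
Charge $x-u_t(x)$ for a click in round $t$. By (ii), this is a valid payment rule. By (i), $u_t$ vanishes whenever the agent is not selected, so $U(x;\rho)=\sum_t\rho_i(t)u_t(x)$. This function is continuous and piecewise linear. Again by (i), its derivative is $\sum_t\rho_i(t)a_t(x;\rho)=C(x;\rho)$ at all but finitely many points. Theorem~\ref{thm:myerson} gives truthfulness. If always $\alpha=-\infty$ and $\beta\ge0$, then each price lies in $[0,x]$, so the mechanism is normalized.
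\end{proof}

\begin{remark}
The lower threshold $\alpha$ is needed. Let $k=T=2$, and let agent $1$ pay $\frac12$ per click. If $b_1\le\frac12$, she gets only round $2$. Otherwise she gets round $1$, and gets round $2$ exactly when round $1$ brought no click. Agent $2$ gets the other rounds for free. This mechanism is truthful, yet agent $1$ can lose round $2$ by raising her bid. Thus the pointwise monotonicity of~\cite{BSS} can fail without normalization.
\end{remark}

\subsection{Two consequences}

The first consequence certifies our mechanisms.

\begin{corollary}\label{cor:suff}
Suppose that for all $i,t,b_{-i},\rho$, the set $X$ of bids with which $i$ is selected in round $t$ is upward closed. Suppose also that whenever $b_i\in X$, the number $\inf X$ is determined by $b$ and the history before round $t$. Then charging $\inf X$ for a click in round $t$ is truthful and normalized.
\end{corollary}
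\begin{proof}
The rule is monotone. Take $\alpha=-\infty$ and $\beta=\inf X$, with $\inf\emptyset=\infty$. Then $u_{i,t}$ equals $b_i-\inf X$ if $i$ is selected, and $0$ otherwise.
\end{proof}

The second, together with monotonicity, is all that the lower bounds need from truthfulness.

\begin{lemma}[Simulation]\label{lem:sim}
Fix a deterministic truthful mechanism, an agent $i$, bids $b_{-i}$, and four bids $z\le x'<x\le y$. There is a function $G\in[0,T]$ of the history at bid $y$ such that, for every $\rho$,
\[
C(x';\rho)-C(z;\rho)\ \le\ G\ \le\ C(x;\rho).
\]
\end{lemma}
\begin{proof}
In the run with bid $y$, let $G$ count the agent's clicks in rounds $t$ with $u_t(y)>y-x$. By (ii), this is a function of the history. Let $\alpha_t,\beta_t$ be the thresholds of round $t$. The condition $u_t(y)>y-x$ is equivalent to $\beta_t<x$, and in such a round she is selected with both bids $x$ and $y$. Hence $G=\sum_{t:\beta_t<x}\rho_i(t)\le C(x;\rho)$.

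Choose $x''\in(x',x)$ outside the finitely many exceptions in (i). A round in which she is selected with bid $x''$ has either $\beta_t<x''<x$ or $\alpha_t>x''>z$. In the latter case she is also selected with bid $z$. So $C(x';\rho)\le C(x'';\rho)\le G+C(z;\rho)$.
\end{proof}

For a universally truthful mechanism we apply the lemma to each seed. Since $u_t$ is an explicit difference of utilities, $G$ is measurable in the seed.

\section{Lower bounds on regret}\label{sec:lb}

In Sections~\ref{sec:lb1} and~\ref{sec:lb2}, fix $\delta\in(0,\frac14]$ and a universally truthful mechanism with $R(T)\le R$, where $0<R\le T/200$. Put
\[
\eps=\frac{10R}{T}\le\frac1{20},\qquad\eta=5\eps\le\frac14,\qquad
M=\min\Bigl\{8R,\ \frac{4R_\delta(T)}{\delta}\Bigr\}.
\]
Agent $1$ will always have CTR $\frac12$. Let $J=\{2,\dots,k\}$ be the set of her competitors, let $K=k-1$, and let $w=\max_{j\in J}b_j\mu_j$.

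\subsection{Worst-case regret (Theorem~\ref{thm:main})}\label{sec:lb1}

The next two claims concern runs in which agent $1$ bids $1$. Such a run must locate $w$ to within $O(\eps)$, and it has only $M$ samples with which to do so.

\begin{claim}\label{cl:test}
Fix $b$ with $b_1=1$. There is a function $F\in[0,1]$ of the seed and the history at $b$ such that, for all $\mu$ with $\mu_1=\frac12$,
\[
\E F\ge0.35\ \text{ if }\ \tfrac18\le w\le\tfrac14,\qquad\qquad
\E F\le0.1\ \text{ if }\ w\ge\tfrac14+\tfrac32\eps.
\]
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:sim} to agent $1$ with $(z,x',x,y)=(\frac18,\frac12+\eps,\frac12+2\eps,1)$, and let $F=G/T$.

Suppose $\frac18\le w\le\frac14$. If her value is $x'$, each round not given to her costs at least $\eps/2$, so $\E N_1\ge T-2R/\eps=0.8T$. If her value is $z$, each round given to her costs at least $\frac1{16}$, so $\E N_1\le16R\le0.08T$. Hence $\E G\ge\frac12(0.8-0.08)T\ge0.35T$.

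Suppose $w\ge\frac14+\frac32\eps$. If her value is $x$, each round given to her costs at least $\eps/2$. So $\E N_1\le0.2T$, and $\E G\le0.1T$.
\end{proof}

\begin{claim}\label{cl:budget}
If $b_1=1$, $\mu_1=\frac12$ and $\frac18\le w\le\min\{\frac38,\frac12-\delta\}$, then $\sum_{j\in J}\E N_j\le M$.
\end{claim}
\begin{proof}
It suffices to bound $T-\E N_1$. Each round not given to agent $1$ costs at least $\frac18$, which gives the bound $8R$.

Now lower her value continuously from $1$ to $2w\ge\frac14$. The gap goes from at least $\delta$ to $0$, so at some point it equals $\delta$. At that point each round not given to her costs at least $\delta/4$, so $T-\E N_1\le4R_\delta(T)/\delta$. Since $\E N_1=2\E C_1$ is non-decreasing in her bid, the same inequality holds at $b_1=1$.
\end{proof}

\begin{lemma}\label{lem:basic}
$M\ge K/(32\eta^2)$.
\end{lemma}
\begin{proof}
Take $b=(1,\frac12,\dots,\frac12)$. Then $w=\frac14$ under $\mu^\emptyset$, and $w=\frac14+\frac52\eps$ under $\mu^{\{j\}}$ for each $j\in J$. The means of $F$ in these two cases differ by at least $\frac14$. By~\eqref{eq:pinsker} and~\eqref{eq:chain}, $\frac18\le4\eta^2\,\E_\emptyset N_j$. Sum over $j$ and apply Claim~\ref{cl:budget}.
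\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose $R(T)\le R$ with $R=k^{1/3}T^{2/3}/200\le T/200$. Since $\eta=50R/T$ and $K\ge k/2$, Lemma~\ref{lem:basic} gives $8R\ge kT^2/(160000R^2)$. Thus $R^3\ge kT^2/(1.28\cdot10^6)$, whereas $R^3=kT^2/(8\cdot10^6)$.
\end{proof}

\subsection{Instances with a gap (Theorem~\ref{thm:gap}(a))}\label{sec:lb2}

We now use the simulation lemma a second time. A competitor who is the only one slightly ahead of the others must be sampled about $\eta^{-2}\ln k$ times. If many competitors are slightly ahead, the mechanism cannot afford this for all of them. So her allocation distinguishes the two situations, and the mechanism must still distinguish them when she bids almost enough to overtake agent $1$. At that bid the gap is $\delta$, and sampling the other competitors is expensive.

\begin{lemma}\label{lem:second}
There is an absolute constant $k_0$ such that if $k\ge k_0$ and $\delta\le\frac18$, then
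\[
M=\Omega(\eta^{-2}k\ln k)\qquad\text{or}\qquad M\cdot R_\delta(T)=\Omega(\eta^{-4}k\ln k).
\]
\end{lemma}
\begin{proof}
Let $\ell=\lfloor\ln K/(8\eta^2)\rfloor$ and $q=360M/(K\ell)$. Note that $\ell\ge\lfloor2\ln K\rfloor$ and $\ell=\Omega(\eta^{-2}\ln k)$. If $q>1$, the first alternative holds. So assume $q\le1$. By Lemma~\ref{lem:basic}, $q>0$.

Let $(z,x',x)=(\frac14,\frac12-\eps,\frac12)$. Draw the following three objects independently:
\begin{itemize}
\item a profile $b$ with $b_1=1$ and the other bids i.i.d.\ uniform on $\{z,x',x\}$;
\item a uniformly random agent $j\in J$;
\item a set $S\subseteq J$ that contains each agent independently with probability $q$.
\end{itemize}
Let $Z=\{l\in J:b_l=z\}$. Under $\PP^0$ the clicks are drawn from $\mu^{Z\cup\{j\}}$, and under $\PP^1$ they are drawn from $\mu^{Z\cup S\cup\{j\}}$. Write $C(\xi)=C_j(\xi,b_{-j};\rho)$ and $N(\xi)=N_j(\xi,b_{-j};\rho)$. Neither these functions nor the two CTR vectors depend on $b_j$ or on whether $j\in S$, so we may condition on those freely. Claim~\ref{cl:budget} applies to every instance $(b,\mu^{S'})$ with $S'\subseteq J$, because $\frac18\le w\le\frac38$.

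\emph{Step 1: two upper bounds.}
Conditional on $b_j=z$, an event of probability $\frac13$, the instance under $\PP^0$ is $(b,\mu^Z)$. Without conditioning, a uniformly random competitor gets at most $M/K$ expected impressions on $(b,\mu^Z)$. Similarly, conditional on $b_j=x$ and $j\in S$, an event of probability $q/3$, the instance under $\PP^1$ is $(b,\mu^{Z\cup S})$. Therefore
\begin{equation}\label{eq:step1}
\E^0C(z)\le\frac{3M}{K}\le\frac{\ell}{120},\qquad
\E^1C(x)\le\frac{3M}{qK}=\frac{\ell}{120}.
\end{equation}

\emph{Step 2: a lower bound.} We show that
\begin{equation}\label{eq:step2}
\PP^0[C(x')\ge\ell/3]\ge\tfrac15 .
\end{equation}
Fix $b$, let $J'=\{l\in J:b_l=x'\}$, and take $F$ from Claim~\ref{cl:test}. Under $\mu^Z$ we have $\frac18\le w\le\frac14$. Under $\mu^{Z\cup\{l\}}$ with $l\in J'$ we have $w\ge(\frac12-\eps)(\frac12+5\eps)\ge\frac14+\frac32\eps$. So $\E_{Z\cup\{l\}}F\le\E_ZF-\frac14$.

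Work with click sequences. Starting from $\mu^Z$, change the mean of only the first $\ell$ entries of agent $l$'s sequence to $\frac12+\eta$, and let $\Lambda_l$ be the likelihood ratio of this change. The resulting run can be coupled with the run under $\mu^{Z\cup\{l\}}$ so that they agree unless $N_l>\ell$. Hence
\[
\E_Z[F\Lambda_l]\le\E_ZF-\tfrac14+\PP_{Z\cup\{l\}}[N_l>\ell].
\]
Under $\mu^Z$, the variables $\Lambda_l$, $l\in J'$, are independent. Each has mean $1$ and second moment $(1+4\eta^2)^\ell\le\sqrt K$. So $\E_Z\bigl|\sum_{l\in J'}(\Lambda_l-1)\bigr|\le K^{3/4}$, and summing the last display gives
\[
\sum_{l\in J'}\PP_{Z\cup\{l\}}[N_l>\ell]\ge\tfrac14|J'|-K^{3/4}.
\]
Average over $b$ and multiply by $3/K$. As $\E|J'|=K/3$, we obtain $\PP^0[N(x')>\ell]\ge\frac14-3K^{-1/4}$. By Hoeffding's inequality, the first $\ell$ entries of $j$'s sequence contain fewer than $\ell/3$ clicks with probability at most $e^{-\ell/18}$. For large $k_0$ this proves~\eqref{eq:step2}.

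\emph{Step 3: raising the bid of $j$.}
Let $y=(\frac12-\delta)/(\frac12+\eta)$, which lies in $[x,1]$. Apply Lemma~\ref{lem:sim} to agent $j$ with the bids $(z,x',x,y)$. By \eqref{eq:step1}, \eqref{eq:step2} and Markov's inequality,
\[
\PP^0[G\ge\ell/6]\ge\tfrac15-\tfrac1{20},\qquad\PP^1[G\ge\ell/6]\le\tfrac1{20}.
\]
Consider the joint law of $(b,j,S)$, the seed, and the history at $(y,b_{-j})$. By~\eqref{eq:pinsker}, the relative entropy of this law under $\PP^0$ with respect to that under $\PP^1$ is at least $\frac1{50}$.

Under $\PP^0$, the run at $(y,b_{-j})$ is independent of $S$. In it, $w_1=\frac12$, $w_j=\frac12-\delta$, and $w_l\le\frac14$ for all other agents $l$. So the gap is $\delta$, and these other agents receive at most $4R_\delta(T)$ expected impressions in total. Applying~\eqref{eq:chain} for each $(b,j,S)$ and averaging, we get
\[
\tfrac1{50}\le4\eta^2\cdot q\cdot4R_\delta(T).
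\]
By the definition of $q$, this is the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
Recall that $R_\delta(T)\ge\delta M/4$ and $\eta=50R/T$. Lemma~\ref{lem:basic} gives $R_\delta(T)=\Omega(\delta k/\eta^2)$. If $k<k_0$ or $\delta>\frac18$, then $\phi(k,\delta)=O(\delta k)$ and we are done. Otherwise Lemma~\ref{lem:second} gives, in addition, $R_\delta(T)=\Omega(\eta^{-2}\delta k\ln k)$ or $R_\delta(T)^2=\Omega(\eta^{-4}\delta k\ln k)$.
\end{proof}

\subsection{Exploration-separated rules (Theorem~\ref{thm:sep})}

Following~\cite{BSS}, call a round \emph{influential} for $\rho$ if, for some bid profile, flipping the bit observed in that round changes a later selection. Call it \emph{bid-independent} for $\rho$ if its selection is the same for all bid profiles. A rule is \emph{exploration-separated} if influential rounds are always bid-independent.

As noted in~\cite[Section~4.1]{BSS}, the bits observed in earlier bid-independent rounds then determine the current selection for every bid profile. To see this, go through the rounds in order, and set to zero every bit other than those observed in bid-independent rounds. At any profile, a changed bit is either unobserved or observed in a non-influential round, so no selection changes. In particular, the bid-independent rounds form a sampling algorithm that never sees the bids. Let $N_i^\circ$ be the number of its samples of agent $i$, and let $N^\circ=\sum_iN_i^\circ$.

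The new idea is to choose bids that cancel the differences between CTRs, so that the sampling algorithm cannot tell which agent matters.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $R(T)\le R$ with $0<R\le T/32$, and now put $\eta=8R/T$. For $S\subseteq[k]$ define $b^S_j=1/(2\mu^S_j)$. Draw $i\in[k]$, $S\subseteq[k]\setminus\{i\}$ and $t\in[T]$ uniformly. Let $\PP$ and $\QQ$ be the joint laws of $(i,S,t)$ and the history of the sampling algorithm when the CTRs are $\mu^{S\cup\{i\}}$ and $\mu^S$, respectively. Let $\mathcal E$ be the event that $i$ is selected in round $t$ under the bids $b^S$.

On the instance $(b^S,\mu^{S\cup\{i\}})$, each round not given to $i$ costs at least $\eta$. So $\PP[\mathcal E]\ge1-R/(\eta T)=\frac78$. Under $\QQ$, the instance depends only on $S$. Each pair $(i,S)$ has probability $1/(k2^{k-1})$ and at most one agent is selected, so
\[
\QQ[\mathcal E]\le\frac{2^k-1}{k2^{k-1}}\le\min\Bigl\{\frac34,\frac2k\Bigr\}.
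\]
By~\eqref{eq:pinsker}, $\KL(\PP\|\QQ)\ge\max\{\frac1{32},\frac78\ln\frac k2-\ln2\}=\Omega(\ln k)$. By~\eqref{eq:chain},
\[
\KL(\PP\|\QQ)\le\frac{4\eta^2}{k2^{k-1}}\sum_{S'\subseteq[k]}\sum_{i\in S'}\E_{S'}N_i^\circ
\le\frac{8\eta^2}{k}\max_{S'}\E_{S'}N^\circ .
\]
Hence there is $\mu\in[\frac12,\frac34]^k$ with $\E N^\circ=\Omega(k\ln k\cdot T^2/R^2)$. Fix this $\mu$.

Give value $1$ to the agent with the smallest $\E N^\circ_i$, and value $\frac14$ to all others. The others receive at least half of the expected samples, at a cost of at least $\frac14$ each. So $R\ge\E N^\circ/8$, which gives $R=\Omega((k\ln k)^{1/3}T^{2/3})$.

If $k\ge3$, let $i,j$ be the two least sampled agents, named so that $\mu_i\le\mu_j$. Give them values $1$ and $(\mu_i-\delta)/\mu_j$, and give value $\frac14$ to the rest. The gap is $\delta$, and the rest receive at least a third of the expected samples. So $R_\delta(T)\ge\E N^\circ/12$.

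For the upper bound, take the two-phase mechanism of~\cite{BSS,DK}. It samples each agent $n$ times, and then always selects the agent with the largest product of bid and empirical CTR. By~\eqref{eq:max}, its regret is at most $kn+T\sqrt{2\ln(2k)/n}$, and it is also at most $T$. Choose $n=\lceil(T/k)^{2/3}(\ln k)^{1/3}\rceil$.
\end{proof}

\section{Matching upper bounds}\label{sec:ub}

Both mechanisms in this section are based on a \emph{tournament}. This is a rooted tree whose leaves are the agents, all at height $0$. Each non-root node at height $r$ owns a fixed block of $n_r$ rounds. Blocks are scheduled in order of height, and the root owns all remaining rounds. (If the schedule is too long, the run stops at round $T$. This harms neither the hypotheses of Corollary~\ref{cor:suff} nor our upper bounds.)

For a non-root node $\nu$ and an agent $j$, let $\hat\mu_{j,\nu}$ be the mean of $\rho_j$ over the block of $\nu$. A leaf is \emph{won} by its agent. If $j$ wins $\nu$, the \emph{score} of $\nu$ is $b_j\hat\mu_{j,\nu}$. An internal node is won by the winner of its highest-scoring child, with ties broken in a fixed order.

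Let $i$ be an agent in the subtree of $\nu$. Her \emph{rivals} on the way to $\nu$ are the siblings of the nodes on the path from her leaf to $\nu$, excluding the siblings of $\nu$ itself. She \emph{beats} a sibling of the path node $\nu'$ if $b_i\hat\mu_{i,\nu'}$ exceeds its score, or equals it and the tie goes her way. She wins $\nu$ exactly when she beats all her rivals. Their scores do not depend on $b_i$, so the set of bids with which she wins $\nu$ is upward closed.

\subsection{The knockout mechanism (Theorem~\ref{thm:main})}\label{sec:ko}

Let $n\ge1$ and $h=\lceil\log_2k\rceil$. Use a complete binary tree of height $h$, deleting subtrees that contain no agent, and let $n_r=\lceil n(3/2)^r\rceil$. Each block is given to the winner of its node.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
When agent $i$ receives a block, her estimates along the path and the scores of her rivals have all been observed. They determine the set of bids with which she receives this block. So Corollary~\ref{cor:suff} supplies normalized truthful payments.

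The non-root blocks have total length at most
\begin{equation}\label{eq:length}
\sum_{r<h}2^{h-r}\cdot2n(3/2)^r\le8\cdot2^hn,
\end{equation}
which is at most $16kn$. Follow the path from the best agent's leaf to the root, and track $w_j$ for the winner $j$ of the current node. From height $r$ to height $r+1$, it drops by at most the sum of the absolute errors of the two scores being compared. Conditional on the blocks of smaller height, each error has mean zero and variance at most $1/(4n_r)$. So the expected total drop is at most
\begin{equation}\label{eq:drop}
\sum_{r<h}n_r^{-1/2}\le n^{-1/2}\sum_{r\ge0}(2/3)^{r/2}\le6/\sqrt n .
\end{equation}
Thus $R(T)\le16kn+6T/\sqrt n$. Take $n=(T/k)^{2/3}$.
\end{proof}

\subsection{Pruning the tournament (Theorem~\ref{thm:gap}(b))}

To do well when the gap is small, we avoid sampling agents who are far behind the second best. The difficulty is that their scores may still be needed for prices. We resolve it by playing out small subtrees around the two apparent best agents in full.

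\xhdr{The mechanism.}
The parameters are $n\ge1$ and a group size $m=2^h\le k$. Put $\lambda=\delta/(4h+6)$.

\begin{enumerate}
\item Select each agent $j$ for $\lceil\lambda^{-2}\ln T\rceil$ rounds. Let $\tilde\mu_j$ be her empirical CTR, and call $s_j=b_j\tilde\mu_j$ her \emph{rough score}. The \emph{leader} and the \emph{runner-up} are the two agents with the highest rough scores, with ties broken by index. Let $s^*$ be the runner-up's rough score.

\item Fix in advance a partition of the agents into $\lceil k/m\rceil$ groups of size at most $m$. Give each group a binary tree of height $h$, and attach these trees to a common root at height $h+1$. Let $n_r=\lceil n(3/2)^r\rceil$ for $r<h$, and $n_h=\lceil n\ln(2k)\rceil$. Define winners and scores from $(b,\rho)$ as before, except that each $\hat\mu_{j,\nu}$ is clipped to $[\tilde\mu_j-\lambda,\tilde\mu_j+\lambda]$.

\item Call the groups of the leader and the runner-up \emph{protected}. Put $\tau_r=s^*-2(2h+2-r)\lambda$ for $0\le r\le h+1$. A node at height $r$ is \emph{live} if it is in the tree of a protected group, or if its winner has rough score at least $\tau_r$. Otherwise it is \emph{dead}. Give the block of each live node to its winner, and the block of each dead node to the leader.
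\end{enumerate}

The definition refers to bits that are never observed, so we must check that it can be carried out.

\begin{lemma}\label{lem:pruned-truth}
This is a valid allocation rule, and it satisfies the hypotheses of Corollary~\ref{cor:suff}.
\end{lemma}
\begin{proof}
Because of clipping, an agent's scores are all within $\lambda$ of her rough score. This has two consequences.
\begin{itemize}
\item[(A)] By induction on $r$, the winner of a node at height $r$ has rough score at least $s_j-2r\lambda$ for every $j$ in its subtree. In particular, the root is live.
\item[(B)] A dead node at height less than $r$ has score less than $\tau_{r-1}+\lambda=\tau_r-\lambda$. So it is beaten by any agent whose rough score is at least $\tau_r$.
\end{itemize}

\emph{Validity.} We show by induction on height that the mechanism knows which nodes are live and who wins them. It then observes their scores. This is clear for leaves and in protected groups. For any other node $\nu$, at height $r$, let $j$ be the winner of its highest-scoring live child, if there is one. If $s_j\ge\tau_r$, then $j$ wins $\nu$ by (B), and $\nu$ is live. Conversely, if $\nu$ is live, its winner has rough score at least $\tau_r>\tau_{r-1}$. So she comes from a live child, and she is $j$.

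\emph{Thresholds.} Fix $i$, $b_{-i}$, $\rho$, and a node $\nu$ at height $r$. Let $X$ be the set of bids with which $i$ receives the block of $\nu$.

Suppose first that $i$ is not in the subtree of $\nu$. She receives the block exactly when she is the leader and $\nu$ is dead. As long as she is the leader, the runner-up and the winner of $\nu$ do not depend on her bid, and so neither does the status of $\nu$. Thus $X$ is either empty or the set of bids that make her the leader. The latter set is upward closed and is known after step 1.

Now suppose that $i$ is in the subtree of $\nu$. If she is the leader, then $\nu$ is live, so she can receive the block only by winning $\nu$. Let $W$ be the upward closed set of bids with which she wins $\nu$. If $\nu$ is the root, then $X=W$. Otherwise $X=W\cap Y$, where $Y$ is the set of bids with which her group is protected or her rough score reaches $\tau_r$, both recomputed for that bid. The set $Y$ is upward closed. Indeed, if a higher bid makes her the leader or runner-up, it protects her group. If it does not, the protected groups and $\tau_r$ stay as they were. So $X$ is upward closed.

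It remains to show that $X$ is known when $b_i\in X$. From now on, $\tau_r$, protection and liveness refer to the actual profile $b$. She wins all nodes on her path to $\nu$, and they are all live, so her estimates below $\nu$ have been observed. Hence the mechanism knows the set $W'\supseteq W$ of bids with which she beats all her live rivals. It also knows $Y$ and $Y'=\{x:x\tilde\mu_i\ge\tau_r\}$. By (B), $W\cap Y'=W'\cap Y'$. There are three cases.
\begin{itemize}
\item If $\nu$ is in a protected group, all her rivals are live. So $X=W'\cap Y$.
\item If $\nu$ is in an unprotected group, she is neither the leader nor the runner-up, and lowering her bid changes neither of them. So $Y$ and $Y'$ agree below $b_i$, and both contain $[b_i,1]$. Thus $X=W\cap Y'=W'\cap Y'$.
\item If $\nu$ is the root, then by (A) every $x\in W$ has $x\tilde\mu_i\ge\max_{j\ne i}s_j-2(h+1)\lambda\ge\tau_{h+1}$. Again $X=W\cap Y'=W'\cap Y'$.\qedhere
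\end{itemize}
\end{proof}

\begin{lemma}\label{lem:pruned-regret}
Let $B=kn\bigl(1+\frac{\ln k}{m}\bigr)$. If $n\ge\delta^{-3}\ln^3T$, then
\[
R(T)\le8T/\sqrt n+O(B),\qquad R_\delta(T)=O\bigl((m-1)n+\delta B\bigr).
\]
\end{lemma}
\begin{proof}
Since $4h+6=O(\ln T)$, step 1 takes $O(k\delta^{-2}\ln^3T)=O(\delta B)$ rounds. By~\eqref{eq:length}, the non-root blocks take $O(B)$ rounds. By Hoeffding's inequality, with probability at least $1-2/T$ we have $|\tilde\mu_j-\mu_j|\le\lambda$ for all $j$. The complementary event adds at most $2=O(\delta B)$ to the regret. Condition on an outcome of step 1 for which these inequalities hold.

Clipping now cannot increase the error of an estimate. So~\eqref{eq:drop} bounds the expected drop within the best agent's group. By~\eqref{eq:max}, the final comparison adds at most $2\sqrt{\ln(2k)/(2n_h)}\le2/\sqrt n$. This proves the first bound.

Suppose the gap is $\delta$. Every score of agent $j$ is within $2\lambda b_j$ of $w_j$, and $4\lambda<\delta$. So the best agent wins the root, and its block costs nothing. The blocks at heights less than $h$ in protected groups take at most $16mn$ rounds, and there are none if $m=1$. By (A) and step 3, every other block goes to an agent $j$ with $s_j\ge\tau_0$. Since $s^*\ge w_{(2)}-\lambda$, such an agent has
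\[
w_j\ge\tau_0-\lambda\ge w_{(2)}-(4h+6)\lambda\ge w_{(1)}-2\delta.
\]
These blocks therefore cost $O(\delta B)$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
Take $n=(16T/R)^2$, which is at least $\delta^{-3}\ln^3T$ by the assumption on $\delta$. Let $m$ be the largest power of two not exceeding $\max\{1,\sqrt{\delta k\ln k}\}$. Then $(m-1)n+\delta B\le3\phi(k,\delta)\,n$. Also $R(T)\le R/2+O(k\ln k\cdot T^2/R^2)$, which is at most $R$ if $c_0$ is large enough.
\end{proof}

\begin{remark}\label{rem:window}
Pruned tournaments are optimal for smaller $R$ as well. Take any universally truthful mechanism with $R(T)\le R\le T/200$, and let $(R/T)^{2/3}\ln T\le\delta\le\frac14$. Then some pruned tournament has worst-case regret $O(R)$, and regret $O(R_\delta(T))$ on instances with gap $\delta$.

To see this, let $n=T^2/R^2$, let $M$ be as in Section~\ref{sec:lb}, and let $c$ be a large constant. Choose the least power of two $m$ with $B\le cM$. By Lemma~\ref{lem:basic}, it exists and is at most $k$. Then $B=O(R)$ and $\delta B=O(R_\delta(T))$. It remains to show that $mn=O(R_\delta(T))$ when $m>1$. For $\delta>\frac18$ this follows from Lemma~\ref{lem:basic}. Otherwise, minimality of $m$ gives $M\le4kn\ln k/(cm)$. For large $c$ this excludes both $k<k_0$ (by Lemma~\ref{lem:basic}) and the first alternative of Lemma~\ref{lem:second}. The second alternative gives the claim.
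\end{remark}

\section{Truthfulness in expectation over clicks}\label{sec:exp}

A mechanism is \emph{truthful in expectation} if, for all $\mu$ and $b_{-i}$, bidding her value maximizes agent $i$'s expected utility. It is \emph{normalized in expectation} if $0\le\E P_i\le b_i\E C_i$. To prove Theorem~\ref{thm:exp}, we use the order of the early clicks to trigger a rare event whose conditional probability is known exactly. When the early clicks offer no such randomness, they already estimate the CTRs very well.

Assume $T\ge36k$; otherwise always select agent $1$ for free. Let $m=\lceil\sqrt{T/k}\rceil$, $T'=T-km$, and $n=\lfloor T'/k\rfloor-1\ge T/(2k)$. Let $X_{i,1},X_{i,2},\dots$ be agent $i$'s click sequence for the last $T'$ rounds, and let $\bar X_{i,r}$ be the mean of its first $r$ entries.

\xhdr{An index rule.}
Let $I_i(s)$ be the minimum of $1$ and the numbers $\bar X_{i,r}+\sqrt{2\ln T/r}$ for $1\le r\le\min\{s,n\}$. In each of $T'$ rounds, the index rule selects the agent maximizing $b_iI_i(s_i)$, where $s_i$ counts her impressions so far under this rule. Ties go to the lower-numbered agent. Let $N_i^*(b;X)$ be her final number of impressions. The rule merges the $k$ non-increasing sequences $(b_iI_i(s))_{s\ge0}$ and takes the first $T'$ terms. Hence $N_i^*$ is non-decreasing in $b_i$. It depends only on the first $n$ entries of each click sequence.

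\xhdr{The mechanism.}
First select each agent $m$ times for free, and let $c_i$ be her number of clicks. Call $c_i$ \emph{extreme} if $c_i\in\{0,m\}$.
\begin{enumerate}
\item If all counts are extreme, give the remaining rounds to the agent maximizing $b_ic_i$, with ties broken by index. Charge her as in Corollary~\ref{cor:suff}.
\item Otherwise let $j$ be the first agent whose count is not extreme, and let $D=\binom m{c_j}\ge m$.
\begin{enumerate}
\item If all her clicks came before all her non-clicks, allocate the remaining rounds in round-robin order. This reveals $n+1$ entries of each sequence. Charge each agent $i$
\[
(D-1)\,X_{i,n+1}\Bigl(b_iN_i^*(b;X)-\int_0^{b_i}N_i^*(x,b_{-i};X)\,dx\Bigr).
\]
\item If not, run the index rule and charge nothing.
\end{enumerate}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\emph{Incentives.} Condition on the counts, whose law does not depend on the bids. Case 1 is truthful and normalized for every realization. In case 2, all $D$ arrangements of $j$'s clicks are equally likely, whatever $\mu$ is. So case 2(a) has probability exactly $1/D$. The expected number of clicks of agent $i$ is therefore a bid-independent constant plus
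\[
g(b_i)=(1-1/D)\,\mu_i\,\E N_i^*(b;X).
\]
The function $g$ is non-decreasing. Since $X_{i,n+1}$ is independent of the entries that determine $N_i^*$, her expected payment is $b_ig(b_i)-\int_0^{b_i}g$. This lies in $[0,b_ig(b_i)]$, and Theorem~\ref{thm:myerson} gives truthfulness.

\emph{Regret.} The initial phase costs at most $km$, and case 2(a) contributes at most $T/m$. In case 1, a round costs at most $\sum_i|c_i/m-\mu_i|$. For each $i$,
\[
\E\bigl[\,|c_i/m-\mu_i|\cdot\mathbf 1\{c_i\text{ extreme}\}\bigr]
=\mu_i^m(1-\mu_i)+(1-\mu_i)^m\mu_i\le\tfrac1m\,\PP\bigl[c_i\in\{1,m-1\}\bigr].
\]
Multiply both sides by the probability that all other counts are extreme. The events on the right then become disjoint for different $i$. So case 1 also contributes at most $T/m$. These three terms are $O(\sqrt{kT})$.

In case 2(b), with probability at least $1-2/T$ we have $|\bar X_{i,r}-\mu_i|\le\sqrt{2\ln T/r}$ for all $i$ and all $r\le n$. Then $I_i(s)\ge\mu_i$ always. So selecting an agent after $s\ge1$ earlier impressions costs at most $2\sqrt{2\ln T/\min\{s,n\}}$. The total is at most
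\[
k+2\sqrt{2\ln T}\,\bigl(2\sqrt{kT}+T/\sqrt n\bigr)=O(\sqrt{kT\ln T}).\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Theorem~\ref{thm:gap}(a) holds for all $\delta\le\frac14$, but we match it only for $\delta\ge(R/T)^{2/3}\ln T$. What is the tradeoff for smaller gaps?
\item The payments in Section~\ref{sec:exp} are non-negative, but in rare runs they far exceed the value received. How small can their variance be for a given regret?
\item The proof of Theorem~\ref{thm:char} looks at one agent at a time, so it also applies when several agents are shown in identical slots. What is the optimal regret as a function of the number of slots?
\end{enumerate}

\end{document}
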